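\documentclass[11pt,journal,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Dopt}{D^{opt}}

\begin{document}

\title{Zero-Delay Analog Matching: The Exact High-SNR Loss for Equal Bandwidth and for 2:1 Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shannon's limit for sending a colored Gaussian source over a colored Gaussian channel can be approached by schemes whose dimension, and hence delay, grows without bound. We study what is lost at high signal-to-noise ratio (SNR) when no delay is allowed: each channel use carries $k$ new source samples, which must be reconstructed at once. For equal bandwidth ($k=1$) we show that nothing is lost, whatever the spectra. Moreover, a single scalar encoder and decoder come within any given tolerance of the limit at all sufficiently high SNRs. For 2:1 compression, the setting of Shannon's winding curve, we show that the least possible distortion exceeds the limit by the asymptotic factor
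\[
2\pi\left(\frac{2\,\Gamma(2/3)}{3\,\Gamma(1/3)}\right)^{3/2}=1.229\ldots\qquad(0.896\text{ dB}),
\]
again for all spectra. The optimal channel input is given by the Airy function. For $k\ge3$ our bounds differ by $0.022$ dB at $k=3$, and by $O(1/k)$ in general. The converse holds for arbitrary measurable mappings, even with feedback. It rests on a sharp inequality which says that no decoder covers the source space more efficiently than a straight line traversed at constant speed.
\end{abstract}

\vspace{3mm}\textbf{keywords:} joint source/channel coding, analog transmission, zero delay, bandwidth compression, Shannon-Kotel'nikov mappings, prediction, unknown SNR, high-resolution theory.

\section{Introduction}

Shannon's theorem identifies the least distortion $\Dopt$ at which a source can be conveyed over a channel, but it allows the receiver to wait arbitrarily long. In the classical case of a white Gaussian source and a white Gaussian channel of the same bandwidth (BW), waiting is unnecessary, since plain scaling achieves $\Dopt$ \cite{Goblick}. Much of the work on analog transmission tries to carry this property over to other cases.

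The Analog Matching (AM) scheme of Kochman and Zamir \cite{KZ} does so for arbitrary Gaussian spectra, using prediction and modulo-lattice modulation. It reaches $\Dopt$ without a digital code, and for equal BW its encoder is asymptotically independent of the SNR. These results hold in the limit of infinite lattice dimension, which for a single source and channel means an interleaver of unbounded depth. Short delay is put forward in \cite{KZ} as a potential advantage of the analog approach, and scalar lattices are suggested at the cost of some loss. How much of such a loss is unavoidable? Does color alone make delay necessary? And when the bandwidths differ, what is the best that any mapping can do?

In this work we study these questions at high SNR, under the strictest delay constraint and the mean squared error (MSE) criterion. There is one channel use for every $k$ source samples, and the $k$ samples are reconstructed as soon as that channel output arrives. Both ends may have unlimited memory. We determine the ratio of the least distortion to $\Dopt$ exactly for $k=1$ and $k=2$, and within a small factor for larger $k$; see Table~\ref{tab}. The answer does not depend on the spectra.

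Previous work on the case $k=2$ starts with Shannon \cite{Shannon}, who proposed to approximate a pair of samples by a point on a curve winding through the plane, and to send the position along the curve. Such mappings, in particular spirals, were developed in \cite{Fuldseth,Chung,Hekland,Hu}. Their high-resolution analysis is treated in \cite{Floor}, and unstructured mappings were optimized numerically in \cite{Akyol}. Good designs come within about 1 dB of $\Dopt$. On the converse side, the generalized data-processing theorem of Ziv and Zakai \cite{ZZ} gives finite-dimensional bounds which improve on Shannon's \cite{Ingber,Tridenski}. As pointed out in \cite{Akyol}, these bounds are not known to be achievable. To the best of our knowledge, the optimal high-SNR constant has not been determined before for any Gaussian mapping with BW mismatch.

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|}
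\hline
BW ratio & Previous work & Zero-delay loss (this work)\\
\hline\hline
1:1, colored & No loss as lattice dimension $\to\infty$ \cite{KZ} & None\\
\hline
2:1 & About 1 dB achievable (white spectra) & Exactly $0.896$ dB\\
\hline
$k$:1, $k\ge 3$ & No matching converse & Positive, and known within $O(1/k)$ dB\\
\hline
\end{tabular}
\caption{Loss with respect to Shannon's limit at high SNR.}\label{tab}
\end{table}

The main difficulty lies in the converse. The usual analysis assumes that the decoder traces a curve which, on the scale of the noise, looks like a family of parallel lines. An arbitrary decoder need not have this form. It may bend sharply, change its speed, or jump, as digital and hybrid schemes do. We show that none of this helps. The proof replaces the decoder by its average over the noise, straightens that curve, and then bounds the straightened object by following it along the heat flow.

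Several classical ideas enter. The straightening step is a relative of the tube inequalities of Hotelling and Naiman \cite{Hotelling,Naiman} and of the Kneser-Poulsen problem \cite{BC}. The noiseless counterpart of our covering problem is the irrigation problem, for which Mosconi and Tilli \cite{MT} found the planar constant. The heat-flow step follows Gross's proof of hypercontractivity \cite{Gross}, and combines it with the fact that a contraction decreases the R\'enyi entropies of a Gaussian mixture (see \cite{AL}). The passage from local to global bounds is in the spirit of Zador's theory \cite{Zador}. On the achievability side, we keep the architecture of \cite{KZ}, with source prediction at the decoder and precoding \cite{Tomlinson} at the encoder. We replace the lattice by a coarse scalar description carried alongside the analog value, as in zero-delay hybrid schemes \cite{Coward,ChenTuncel}.

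Section~\ref{sec:prel} states the problem and defines the constants. Section~\ref{sec:main} presents the main theorem and the scheme, and Section~\ref{sec:conv} proves the converse. Section~\ref{sec:snr} treats unknown SNR, and Section~\ref{sec:concl} discusses implementation and what remains open.

\section{Formulation and Preliminaries}\label{sec:prel}

Throughout, $|\cdot|$ is the Euclidean norm, $y_+=\max(y,0)$, and $\omega_m$ is the volume of the unit ball in $\R^m$, with $\omega_0=1$. Logarithms are natural.

\subsection{Problem Formulation}

The source $S_n$ and the noise $Z_i$ are independent zero-mean stationary Gaussian processes, with spectra $S_S$ and $S_Z$. Fix an integer $k\ge1$ and let $\bS_i=(S_{k(i-1)+1},\ldots,S_{ki})$. The channel is
\[
Y_i=X_i+\sigma Z_i ,
\]
and high SNR means $\sigma\to0$.

\begin{definition} (\textbf{Zero-delay code}) A zero-delay code consists of measurable mappings
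\[
X_i=f_i(\bS_1,\ldots,\bS_i),\qquad \hat\bS_i=g_i(Y_1,\ldots,Y_i),\qquad i\ge1,
\]
such that $\limsup_n\frac1n\sum_{i\le n}\E X_i^2\le1$. Its distortion is $\limsup_n\frac1{kn}\sum_{i\le n}\E|\bS_i-\hat\bS_i|^2$. The infimum of the distortion over all such codes is denoted by $D_0(\sigma)$.
\end{definition}

\subsection{Prediction and the Shannon Limit}

The entropy power of a spectrum $S$ is $P_e(S)=\exp\int_{-1/2}^{1/2}\log S(e^{j2\pi f})\,df$. We assume the Paley-Wiener condition
\begin{equation}\label{PW}
P_e(S_S)>0,\qquad P_e(S_Z)>0 .
\end{equation}
By the Kolmogorov-Szeg\H{o} theorem, the MSE of predicting a sample from a finite past decreases to the entropy power as the length of the past grows. By the chain rule, the covariance $\Sigma$ of $\bS_i$ given the infinite past has $\det\Sigma=P_e(S_S)^k$.

Shannon's limit $\Dopt(\sigma)$ solves $kR(D)=C$. Under \eqref{PW}, the water-filling formulas \cite{Cover} give
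\begin{equation}\label{opta}
\Dopt(\sigma)=(1+o(1))\,P_e(S_S)\bigl(\sigma^2P_e(S_Z)\bigr)^{1/k}\qquad\text{as }\sigma\to0 .
\end{equation}

\subsection{Quantization Constants}

By Zador's theorem \cite{Zador,GL}, the least MSE of an $n$-point quantizer for the uniform distribution on $[0,1]^m$ is $(1+o(1))\,mG_m n^{-2/m}$ as $n\to\infty$. The constant satisfies
\begin{equation}\label{zador}
G_m^*\le G_m\le\left(1+\tfrac2m\right)\Gamma\left(1+\tfrac2m\right)G_m^*,\qquad G_m^*=\frac{\omega_m^{-2/m}}{m+2},
\end{equation}
where $G_m^*$ is the normalized second moment of a ball. We have $G_1=G_1^*=1/12$, $G_2=5/(36\sqrt3)$, and $2\pi eG_m^*>1$ for all $m$. Define
\begin{equation}\label{gam}
\gamma_k=G_{k-1}^{(k-1)/k},\qquad \gamma_k^*=(G^*_{k-1})^{(k-1)/k}=\omega_{k-1}^{-2/k}(k+1)^{-(k-1)/k},
\end{equation}
with $\gamma_1=\gamma_1^*=1$. Note that $\gamma_2=\gamma_2^*=1/\sqrt{12}$.

\subsection{Allocating the Channel Line}

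The analog counterpart of the point density of a quantizer is the length of channel line spent per unit volume of source space. For a standard Gaussian vector in $\R^k$, let this length be $v(r)$ at radius $r$, and let the likelier regions be placed closer to the channel origin. Radius $r$ is then sent with amplitude
\[
\xi_v(r)=\frac12\int_{\{s\in\R^k:\,|s|\le r\}}v(|s|)\,ds .
\]

\begin{definition} (\textbf{Allocation constant}) An \emph{allocation} is a measurable function $v$ on $[0,\infty)$ which is bounded away from $0$ and $\infty$ on bounded intervals. It is \emph{regular} if it is continuous and the bounds hold globally. With $R$ the norm of a standard Gaussian vector in $\R^k$, we define
\begin{equation}\label{Bk}
B_k=\inf_v\ \E\bigl[v(R)^{-2/k}\bigr]\,\bigl(\E\,\xi_v(R)^2\bigr)^{1/k}.
\end{equation}
\end{definition}

The expression in \eqref{Bk} does not change when $v$ is multiplied by a constant. Let $\Ai$ be the Airy function, the decaying solution of $\Ai''(x)=x\Ai(x)$, and let
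\[
\chi=-\frac{\Ai'(0)}{\Ai(0)}=3^{1/3}\,\frac{\Gamma(2/3)}{\Gamma(1/3)}=0.72901\ldots
\]
The following is proved in the appendix.

\begin{prop}\label{prop:B} (\textbf{Optimal allocation})
\begin{enumerate}
\item The infimum in \eqref{Bk} may be restricted to regular allocations.
\item $B_k\ge(2\pi e)^{(k-1)/k}$, and $B_1=1$.
\item $B_2=4\pi(2\chi/3)^{3/2}$.
\end{enumerate}
\end{prop}

\section{The Zero-Delay Loss}\label{sec:main}

\begin{theorem}\label{thm:main} (\textbf{High-SNR loss of zero-delay transmission}) For any $k\ge1$ and any spectra satisfying \eqref{PW},
\begin{equation}\label{main}
\gamma_k^*B_k\ \le\ \liminf_{\sigma\to0}\frac{D_0(\sigma)}{\Dopt(\sigma)}\ \le\ \limsup_{\sigma\to0}\frac{D_0(\sigma)}{\Dopt(\sigma)}\ \le\ \gamma_kB_k .
\end{equation}
In particular, the ratio converges for $k=1$ and $k=2$, to
\[
\Lambda_1=1\qquad\text{and}\qquad\Lambda_2=2\pi\left(\frac{2\,\Gamma(2/3)}{3\,\Gamma(1/3)}\right)^{3/2}=1.2290\ldots
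\]
respectively. The lower bound still holds if the two ends share randomness and the encoder observes all past channel outputs.
\end{theorem}

The values of $\Lambda_1$ and $\Lambda_2$ follow from \eqref{main}, \eqref{gam} and Proposition~\ref{prop:B}. We first interpret the two cases, then describe the scheme and prove the upper bound. The lower bound is proved in Section~\ref{sec:conv}.

\subsection{The Equal-BW Case}

Suppose that the encoder sends the innovations of the source itself. The decoder must then predict from a noisy past, the errors accumulate, and the prediction gain is lost. The AM scheme avoids this by a modulo-lattice operation, which is lossless only in high dimension.

At high SNR there is another way. Both ends can predict from a \emph{coarsely quantized} past. The quantization step can be small compared with the innovations, so that almost the full prediction gain is kept, and yet large compared with the noise. The decoder then learns each quantization cell essentially without error, once small gaps are opened between the images of the cells. The same device lets the decoder cancel nearly all of the interference created by whitening the noise. The encoder subtracts the small remainder.

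\subsection{The BW Compression Case}

For $k=2$ the loss is the product of two factors. The first, $\sqrt{2\pi e/12}$ or $0.766$ dB, is the space-filling loss of quantizing one of the two dimensions. The second, $B_2/\sqrt{2\pi e}$ or $0.129$ dB, arises because a constant local distortion and a Gaussian channel input cannot be had together. A constant allocation, which corresponds to an Archimedean spiral traversed at constant speed, gives $\pi/\sqrt6$ or $1.081$ dB. It is therefore $0.185$ dB away from the optimum.

For every $k\ge2$, Proposition~\ref{prop:B} gives $\gamma_k^*B_k\ge(2\pi eG^*_{k-1})^{(k-1)/k}>1$. Among the ratios $k$:1, zero delay is thus asymptotically free only for equal BW. The two sides of \eqref{main} differ by the factor $(G_{k-1}/G^*_{k-1})^{(k-1)/k}$. This is $0.022$ dB for $k=3$, and $1+O(1/k)$ by \eqref{zador}.

\subsection{The Scheme}\label{sub:scheme}

The predictors are restarted every $N$ channel uses. This limits the memory, and introduces no delay. Within a frame, for $i=1,\ldots,N$, write
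\[
\bS_i=\sum_{j<i}A_{ij}\bS_j+\bQ_i,\qquad Z_i=\sum_{j<i}\alpha_{ij}Z_j+W_i ,
\]
where $\bQ_i\sim\mathcal N(0,\Sigma_i)$ and $W_i\sim\mathcal N(0,\nu_i)$ are the innovations. As $i\to\infty$,
\begin{equation}\label{szego}
(\det\Sigma_i)^{1/k}\to P_e(S_S),\qquad \nu_i\to P_e(S_Z).
\end{equation}
Put $\tau_i^2=\sigma^2\nu_i$ and $r_i(s)=|\Sigma_i^{-1/2}s|$.

Fix a regular allocation $v$ and a step $\delta>0$, and partition $\R^k$ into a grid of cubes of side $\delta$. A cube $C$ with center $q_C$ is \emph{active} if $|q_C|\le\log(1/\sigma)$. The mapping $\mathcal M_i$ used at instant $i$ is defined on the active cubes as follows.
\begin{enumerate}
\item Let $v_C=v(r_i(q_C))/\sqrt{\det\Sigma_i}$, and let
\[
n_C=\Bigl\lceil\delta^{k-1}\bigl(G_{k-1}v_C^2/\tau_i^2\bigr)^{(k-1)/(2k)}\Bigr\rceil\qquad(n_C=1\text{ for }k=1).
\]
\item Quantize the last $k-1$ coordinates in $C$ by an $n_C$-point quantizer which is optimal for the uniform distribution. This replaces $C$ by $n_C$ parallel lines of length $\delta$.
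\item Map each line affinely onto a channel segment of length $v_C\delta^k/n_C$. Pad each segment by $\frac\sigma2\log(1/\sigma)$ on both sides, and join the padded segments into an interval $I_C$.
\item Starting from the origin, lay the intervals $I_C$ end to end in order of increasing $r_i(q_C)$. Each goes on whichever side is currently shorter.
\end{enumerate}

At instant $i$ the encoder computes
\begin{align}
\tilde\bQ_i&=\bS_i-\sum_{j<i}A_{ij}\bar\bS_j, & \bar\bS_i&=\sum_{j<i}A_{ij}\bar\bS_j+q_{C_i},\label{enc1}\\
\tilde X_i&=\mathcal M_i(\tilde\bQ_i), & X_i&=\tilde X_i+\sum_{j<i}\alpha_{ij}(X_j-\bar X_j),\label{enc2}
\end{align}
where $C_i$ is the cube containing $\tilde\bQ_i$, and $\bar X_i$ is the midpoint of $I_{C_i}$. If $C_i$ is not active, it sends zeros for the rest of the frame.

The decoder forms
\begin{equation}\label{dec}
U_i=Y_i-\sum_{j<i}\alpha_{ij}(Y_j-\bar X_j),
\end{equation}
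using its own earlier decisions for the $\bar X_j$. It finds the point of the (unpadded) segments nearest to $U_i$, and maps it back to a point $\hat\bQ_i$ on one of the lines. This also gives its decisions on $C_i$, $\bar X_i$ and $\bar\bS_i$. It outputs $\hat\bS_i=\sum_{j<i}A_{ij}\bar\bS_j+\hat\bQ_i$.

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:main}}

Given $\eta>0$, Proposition~\ref{prop:B} and scale invariance provide a regular $v$ with
\[
\E\,\xi_v(R)^2<1,\qquad \E\bigl[v(R)^{-2/k}\bigr]\le B_k+\eta .
\]
We fix $N$ and $v$, and let first $\sigma\to0$ and then $\delta\to0$. Below, $K$ denotes constants that do not depend on $\sigma$ or on $\delta\le1$.

\emph{Input of the mapping.} The recursion \eqref{enc1} gives $|\bS_j-\bar\bS_j|\le\delta\sqrt k/2$. Hence $\tilde\bQ_i$ equals $\bQ_i$ plus a shift of norm at most $K\delta$, and the shift is independent of $\bQ_i$. If $p_i$ is the density of $\bQ_i$, the density of $\tilde\bQ_i$ on a cube $C$ is therefore at most
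\[
p_C=\sup\{p_i(s):\dist(s,C)\le K\delta\}.
\]

\emph{Power.} There are $O(\log^k(1/\sigma))$ active cubes, each with $O(\sigma^{-(k-1)/k})$ segments. The total length of the padding thus tends to zero with $\sigma$. In particular, every $I_C$ has length at most $K\delta$ for small $\sigma$, and induction in \eqref{enc2} gives $|X_i-\tilde X_i|\le K\delta$.

In step 4 the two sides never differ by more than the longest interval. So, on $I_C$,
\[
|\tilde X_i|\le\frac12\sum_{C':\,r_i(q_{C'})\le r_i(q_C)}v_{C'}\delta^k+K\delta+o(1),
\]
uniformly in $C$. The first term is a Riemann sum for $\xi_v(r_i(q_C))$, and it is at most $K(1+|q_C|)^k$. Also, $r_i(\bQ_i)$ is distributed as $R$. By dominated convergence,
\[
\limsup_{\delta\to0}\ \limsup_{\sigma\to0}\ \E X_i^2\le\E\,\xi_v(R)^2<1 .
\]

\emph{Failures.} Call a frame \emph{good} if all the $C_i$ are active and $|W_i|<\frac12\log(1/\sigma)$ for all $i$. The probability that a frame is not good vanishes faster than any power of $\sigma$. The decoder output is always at most $K\log(1/\sigma)$ in norm. By the Cauchy-Schwarz inequality, frames which are not good contribute $o(\sigma^{2/k})$ to the distortion.

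\emph{Distortion.} In a good frame, suppose that the decisions before instant $i$ are correct. Then \eqref{enc2} and \eqref{dec} give
\[
U_i=\tilde X_i+\sigma W_i ,
\]
and the padding ensures that the decision at instant $i$ is correct too. By induction all decisions are correct, and $\bS_i-\hat\bS_i=\tilde\bQ_i-\hat\bQ_i$.

Across the lines, this error is the quantization error. Along a line, it is at most $|\sigma W_i|$ divided by the gain $v_C\delta^{k-1}/n_C$, and $W_i$ is independent of the source. Averaged over a uniform point of $C$ and over $W_i$, the resulting bound on the squared error is
\[
(1+o(1))(k-1)G_{k-1}\delta^2n_C^{-2/(k-1)}+\frac{\tau_i^2n_C^2}{v_C^2\delta^{2k-2}}=(1+o(1))\,k\gamma_k\Bigl(\frac{\tau_i}{v_C}\Bigr)^{2/k},
\]
where the first term is absent for $k=1$. The $o(1)$ is uniform in $C$ because $v$ is regular. Summing over the cubes,
\[
\limsup_{\sigma\to0}\frac{\E|\bS_i-\hat\bS_i|^2}{k\,\tau_i^{2/k}}\le\gamma_k\sum_Cp_C\,\delta^kv_C^{-2/k}\ \xrightarrow[\delta\to0]{}\ \gamma_k(\det\Sigma_i)^{1/k}\,\E\bigl[v(R)^{-2/k}\bigr].
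\]
By stationarity all frames perform alike. We average over $i\le N$, let $N\to\infty$ using \eqref{szego}, and let $\eta\to0$. Comparing with \eqref{opta} gives the upper bound in \eqref{main}. \hfill$\blacksquare$

\section{The Converse}\label{sec:conv}

We start with a non-asymptotic inequality for an arbitrary decoder. We then apply it to a single channel use, and finally to codes with memory.

\subsection{A Covering Inequality for Decoders}

Let the noise $W$ be standard Gaussian, and let $g:\R\to\R^k$ be a decoder. The cost of conveying a source point $s$ by the channel input $t$ is
\begin{equation}\label{cost}
c(s,t)=\E|s-g(t+W)|^2 .
\end{equation}
The next theorem limits the amount of source space that an interval of inputs can serve at a cost below $\mu$. Put
\[
a=\frac1{k+2},\qquad \beta_k=\frac{2\omega_{k-1}}{k+1}\,a^{1/2}(1-a)^{(k+1)/2}.
\]

\begin{theorem}\label{thm:cover} (\textbf{Straight lines cover best}) For every measurable $g:\R\to\R^k$, every closed interval $I$ of length $L>0$ and every $\mu>0$,
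\begin{equation}\label{cover}
\int_{\R^k}\Bigl(\mu-\inf_{t\in I}c(s,t)\Bigr)_+ds\ \le\ \beta_k\,\mu^{(k+2)/2}\,L\,e^{4/\sqrt L}.
\end{equation}
\end{theorem}

The constant $\beta_k$ cannot be improved. For the linear decoder $g(y)=\sqrt{a\mu}\,y\,e_1$, where $e_1$ is the first unit vector, the left side equals $\beta_k\mu^{(k+2)/2}L+O(1)$.

The proof uses two lemmas, both proved in the appendix. Call $g$ \emph{smooth} if it is bounded and has bounded derivatives of all orders. For such $g$, let
\[
m(t)=\E\,g(t+W),\qquad V(t)=\E|g(t+W)-m(t)|^2,\qquad \ell(t)=\int_0^t|m'(y)|\,dy ,
\]
so that $c(s,t)=|s-m(t)|^2+V(t)$. The first lemma replaces the curve $m$ by a straight line of the same arc length, keeping $V$ unchanged.

\begin{lemma}\label{lem:straight} (\textbf{Straightening}) For smooth $g$,
\[
\int_{\R^k}\max_{t\in I}\bigl(1-|s-m(t)|^2-V(t)\bigr)_+ds\le\int_{\R^k}\max_{t\in I}\bigl(1-|s-\ell(t)e_1|^2-V(t)\bigr)_+ds .
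\]
\end{lemma}

The pair $(\ell,V)$ need not be the mean and variance of any scalar decoder, so the data-processing theorem does not apply to it. The second lemma shows that it nevertheless obeys the bound that a scalar decoder would.

\begin{lemma}\label{lem:heat} (\textbf{Bound for the straightened decoder}) For smooth $g$,
\[
\int_\R\max_{t\in I}\exp\Bigl\{-\tfrac12\bigl[(u-\ell(t))^2+V(t)\bigr]\Bigr\}\,du\ \le\ e^{-1/2}\,L\,e^{4/\sqrt L}.
\]
\end{lemma}

\textbf{Proof of Theorem~\ref{thm:cover}:} Scaling $s$ and $g$ together, we may take $\mu=1$. By monotone convergence it is enough to bound the integral over an arbitrary closed ball $\mathcal B$. Projecting the values of $g$ onto $\mathcal B$ does not increase $c(s,t)$ for $s\in\mathcal B$, so we may assume that $g$ is bounded. Convolutions of $g$ with narrowing Gaussians are smooth, and converge to $g$ boundedly and almost everywhere. Their costs therefore converge uniformly on $\mathcal B\times I$. Hence we may assume that $g$ is smooth.

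Let $\tilde c(u)=\min_{t\in I}[(u-\ell(t))^2+V(t)]$. Apply Lemma~\ref{lem:straight} and integrate over the last $k-1$ coordinates. The left side of \eqref{cover} is then at most
\begin{equation}\label{afterstraight}
\frac{2\omega_{k-1}}{k+1}\int_\R\bigl(1-\tilde c(u)\bigr)_+^{(k+1)/2}\,du .
\end{equation}
The concave function $\log(1-y)$ lies below its tangent at $y=a$, and $(k+1)/(1-a)=1/a$. Thus
\[
(1-y)_+^{(k+1)/2}\le(1-a)^{(k+1)/2}\,e^{1/2}\,e^{-y/(2a)} .
\]
Lemma~\ref{lem:heat}, applied to $g/\sqrt a$, gives $\int e^{-\tilde c(u)/(2a)}du\le\sqrt a\,e^{-1/2}Le^{4/\sqrt L}$. Substituting these two bounds in \eqref{afterstraight} proves \eqref{cover}. \hfill$\blacksquare$

\subsection{A Single Channel Use}

Let $\bQ\sim\mathcal N(0,\Sigma)$ with $\det\Sigma=1$. Denote its density by $p$, and put $r(s)=|\Sigma^{-1/2}s|$ and $\kappa=k/(k+2)$. A \emph{one-shot code} is a pair of measurable mappings $(f,g)$ with $\E f(\bQ)^2\le1$. Its distortion is $\frac1k\E\,d(\bQ)$, where
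\[
d(s)=\E\,|s-g(f(s)+\sigma W)|^2 .
\]

The following consequence of Theorem~\ref{thm:cover}, proved in the appendix, bounds the distortion of the source points that are sent into a given part of the channel line.

\begin{lemma}\label{lem:local} (\textbf{Local bound}) Consider one-shot codes along a sequence $\sigma\to0$. Let $J\subset\R$ be a fixed union of at most two bounded intervals, of total length $\lambda>0$. Let $E$ be measurable sets, which may depend on $\sigma$, such that $f(E)\subset J$ and $\int_Ep^\kappa=M$ for a fixed $M$. Then
\[
\liminf\ \sigma^{-2/k}\,\frac1k\int_Ep(s)\,d(s)\,ds\ \ge\ \gamma_k^*\,M^{1+2/k}\lambda^{-2/k}.
\]
\end{lemma}

\begin{prop}\label{prop:one} (\textbf{One-shot converse}) The distortions $D$ of any one-shot codes satisfy
\[
\liminf_{\sigma\to0}\sigma^{-2/k}D\ge\gamma_k^*B_k .
\]
\end{prop}

\begin{IEEEproof}
Take a sequence of codes along which $\sigma^{-2/k}D$ tends to a finite limit $d^*$, and fix $0<\eta<1$. Define radii $r_j$, $j\ge0$, by $\Pr\{R>r_j\}=(1-\eta)^j$. Let $M_j$ be the integral of $p^\kappa$ over the shell $\{r_{j-1}<r(s)\le r_j\}$. Recall that $r(\bQ)$ is distributed as $R$.

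The measure $p^\kappa ds$ is finite and has no atoms. So, for each code, we can sort the source points by $|f(s)|$ into disjoint sets $E_1,E_2,\ldots$ such that
\[
\int_{E_j}p^\kappa=M_j,\qquad x_{j-1}\le|f|\le x_j\ \text{ on }E_j ,
\]
for some $0=x_0\le x_1\le\cdots$. The set $\bigcup_{i>j}E_i$ has the same $p^\kappa$-measure as $\{r(s)>r_j\}$. The ratio $p/p^\kappa$ is smaller on the latter set than anywhere outside it. Therefore
\begin{equation}\label{tail}
\Pr\{|f(\bQ)|\ge x_j\}\ge\Pr\Bigl\{\bQ\in\bigcup_{i>j}E_i\Bigr\}\ge(1-\eta)^j ,
\end{equation}
and the power constraint gives
\begin{equation}\label{pow}
\sum_{j\ge1}(x_j^2-x_{j-1}^2)(1-\eta)^j\le1 .
\end{equation}
In particular each $x_j$ is bounded. We pass to a subsequence along which all the $x_j$ converge, and from now on $x_j$ denotes the limit. By Fatou's lemma \eqref{pow} still holds.

Let $\lambda_j=2(x_j-x_{j-1})$. For any $\zeta>0$, eventually $f(E_j)\subset\{x:\,x_{j-1}-\zeta\le|x|\le x_j+\zeta\}$. Apply Lemma~\ref{lem:local}, let $\zeta\to0$ and sum over $j$, to get
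\begin{equation}\label{sum}
d^*\ge\gamma_k^*\sum_{j\ge1}M_j^{1+2/k}\lambda_j^{-2/k}.
\end{equation}
Since $d^*$ is finite, every $\lambda_j$ is positive.

Define an allocation by $v(r(s))=\lambda_j\,p(s)^\kappa/M_j$ on the $j$-th shell. Since $1-2\kappa/k=\kappa$, the sum in \eqref{sum} equals $\E[v(R)^{-2/k}]$. The mapping $\Sigma^{-1/2}$ preserves volume, so $\xi_v(r_j)=x_j$. By \eqref{pow},
\begin{equation}\label{xi}
\E\,\xi_v(R)^2\le\sum_{j\ge1}(x_j^2-x_{j-1}^2)(1-\eta)^{j-1}\le\frac1{1-\eta}.
\end{equation}
The definition of $B_k$ now gives $d^*\ge\gamma_k^*B_k(1-\eta)^{1/k}$, and $\eta$ is arbitrary.
\end{IEEEproof}

The same argument identifies the optimal channel input for 2:1 compression; see the appendix.

\begin{cor}\label{cor:airy} (\textbf{Optimal input distribution}) Let $k=2$. If one-shot codes satisfy $D/\sigma\to\Lambda_2$ as $\sigma\to0$, then for every $x\ge0$,
\[
\Pr\{|f(\bQ)|>x\}\ \to\ \left(\frac{\Ai\bigl(x\sqrt{2\chi/3}\bigr)}{\Ai(0)}\right)^2 .
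\]
\end{cor}

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:main}}

Let $\Sigma$ be the covariance of $\bS_i$ given the infinite past. Let $\Delta(y)$ be the least distortion of sending a $\mathcal N(0,\Sigma)$ vector by one channel use with power at most $y$ and unit noise variance. This function is non-increasing. By Proposition~\ref{prop:one} and scaling, for every $\eta>0$ there is a $y_0>0$ such that, for all $y\ge0$,
\begin{equation}\label{convex}
\Delta(y)\ge\Delta(y+y_0)\ge(1-\eta)\,\gamma_k^*B_k\,P_e(S_S)\,(y+y_0)^{-1/k}.
\end{equation}

Now take any zero-delay code. At instant $i$, condition on all source samples preceding $\bS_i$, all noise samples preceding $Z_i$, and the shared randomness. These determine all past channel inputs and outputs, with or without feedback. Given them, $\bS_i$ is a known vector plus an innovation $\bQ\sim\mathcal N(0,\Sigma)$, and $X_i$ is a function of $\bQ$. Also, $Y_i-X_i$ is a known number plus an independent Gaussian of variance $\tau^2=\sigma^2P_e(S_Z)$, and $\hat\bS_i$ is a function of $Y_i$.

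The conditional distortion is therefore at least $\Delta(\pi_i/\tau^2)$, where $\pi_i$ is the conditional second moment of $X_i$. The right side of \eqref{convex} is convex and decreasing in $y$. Averaging over the conditioning and over time, Jensen's inequality and the power constraint give
\[
D_0(\sigma)\ge(1-\eta)\,\gamma_k^*B_k\,P_e(S_S)\,(\tau^{-2}+y_0)^{-1/k}.
\]
Divide by \eqref{opta}, and let $\sigma\to0$ and then $\eta\to0$. \hfill$\blacksquare$

\section{Unknown SNR}\label{sec:snr}

The mapping of Section~\ref{sub:scheme} is tuned to $\sigma$. For equal BW this can be avoided. The next result is the zero-delay counterpart of the robustness theorem \cite[Theorem 2]{KZ}, which requires the lattice dimension to tend to infinity.

\begin{theorem}\label{thm:robust} (\textbf{High-SNR robustness without delay}) Let $k=1$ and assume \eqref{PW}. For every $\epsilon>0$ there are a $\sigma_0>0$ and a zero-delay code, whose encoder and decoder do not depend on $\sigma$, with distortion at most $(1+\epsilon)\Dopt(\sigma)$ for all $\sigma\le\sigma_0$.
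\end{theorem}

\begin{IEEEproof}
We use \eqref{enc1}--\eqref{dec}, with all cells active and with fixed gaps. Fix $\eta>0$, let $b_i=1/((1+2\eta)\sqrt{\Sigma_i})$, and set
\[
\tilde X_i=b_i\bigl(\tilde Q_i+\eta\,q_{C_i}\bigr),\qquad \bar X_i=b_i(1+\eta)\,q_{C_i}.
\]
The cells are thus mapped to segments of length $b_i\delta$, separated by gaps of length $b_i\eta\delta$. As before, $|X_i-b_i(1+\eta)Q_i|\le K\delta$. We may therefore fix $\delta$ so small that $\E X_i^2\le1$ for all $i\le N$.

The decoder chooses the cell whose segment is nearest to $U_i$, with center $\hat q_i$, and sets $\hat Q_i=U_i/b_i-\eta\hat q_i$. If $|\sigma W_i|<b_i\eta\delta/2$ for all $i\le N$, then all decisions are correct and the error at instant $i$ is $\sigma W_i/b_i$ in magnitude. The complementary event has probability $O(e^{-c/\sigma^2})$ for some $c>0$.

In any case, the midpoint chosen by the decoder is within $K\delta$ of $U_i$. Induction over $i\le N$ then shows that its errors in $\bar X_i$, $\bar S_i$ and $S_i$ are at most $K(1+\sigma\sum_j|W_j|)$. The complementary event therefore contributes $o(\sigma^2)$, and the distortion is at most
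\[
(1+2\eta)^2\,\frac{\sigma^2}{N}\sum_{i\le N}\Sigma_i\nu_i+o(\sigma^2).
\]
By \eqref{opta} and \eqref{szego}, the claim follows on taking $\eta$ small and $N$ large.
\end{IEEEproof}

\section{Conclusion: Implementation and Open Problems}\label{sec:concl}

At high SNR, the color of the source and of the noise costs no delay. The loss of a zero-delay system is set by the BW ratio alone: it vanishes for equal BW, and it is $0.896$ dB for 2:1 compression. In both cases it is approached by scalar quantizers, linear predictors and a piecewise-linear mapping, and feedback does not reduce it. Errors cannot propagate beyond one frame.

The results are asymptotic. We have not optimized the frame length, the step or the gaps, and the SNR needed to come close to the limit grows with the prediction gains. The optimal mapping at a finite SNR remains unknown.

For $k\ge3$ we have not closed the gap in \eqref{main}. The converse charges each line with a spherical cross-section, whereas the scheme needs cross-sections that tile. Blocks of two or more channel uses, including BW expansion, are also open. There the decoder traces a surface, which cannot in general be flattened without stretching, so Lemma~\ref{lem:straight} has no immediate analogue.

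\appendix

\subsection{Proof of Proposition~\ref{prop:B}}

1) Take $v$ for which the expression in \eqref{Bk} is finite. Replacing $v$ by $v+\epsilon$ does not increase the first factor, and it adds $\epsilon\omega_kr^k/2$ to $\xi_v$, which tends to zero in mean square. Next, truncating $v+\epsilon$ at a high level does not increase $\xi_v$, and it changes the first factor arbitrarily little. Finally, the truncated function is an almost-everywhere limit of continuous functions with the same bounds. Both factors then converge by dominated convergence.

2) Let $v$ be regular, and let $X=\pm\xi_v(R)$ with an independent equiprobable sign. The density of $X$ at $\pm\xi_v(r)$ is the standard Gaussian density at radius $r$, divided by $v(r)$. Hence its differential entropy satisfies
\[
\tfrac k2\log(2\pi e)+\E\log v(R)=h(X)\le\tfrac12\log\bigl(2\pi e\,\E X^2\bigr).
\]
Together with $\E[v(R)^{-2/k}]\ge\exp\{-\frac2k\E\log v(R)\}$, this gives the bound. For $k=1$ it is attained by $v\equiv1$.

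3) For $k=2$ we have $\Pr\{R>r\}=e^{-r^2/2}$ and $\xi_v'(r)=\pi rv(r)$. Define $w$ by $w(\xi_v(r))=e^{-r^2/4}$, with $w=0$ beyond the range of $\xi_v$. Then $w$ is absolutely continuous, $w(0)=1$, and $\Pr\{\xi_v(R)>x\}=w(x)^2$. Moreover, $v(r)=w/(2\pi|w'|)$ at $x=\xi_v(r)$. Consequently
\begin{equation}\label{TU}
\E\frac1{v(R)}=4\pi\,T(w),\quad \E\,\xi_v(R)^2=2\,U(w),\quad\text{where } T(w)=\int_0^\infty w'^2dx,\quad U(w)=\int_0^\infty xw^2dx .
\end{equation}

On $[0,\infty)$ we have $\Ai>0$ and $\Ai'<0$. The function $\psi=\Ai'/\Ai$ satisfies $\psi'+\psi^2=x$, $\psi(0)=-\chi$ and $\psi(x)=O(\sqrt x)$ at infinity. If $T(w)$ and $U(w)$ are finite, then $\psi w^2\to0$ along a sequence tending to infinity, and integration by parts gives
\begin{equation}\label{sos}
T(w)+U(w)=\chi+\int_0^\infty(w'-\psi w)^2dx .
\end{equation}
Applied to $x\mapsto w(bx)$, this yields $bT(w)+b^{-2}U(w)\ge\chi$ for all $b>0$. The minimum of the left side over $b$ is $\frac32T^{2/3}(2U)^{1/3}$, so
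\[
T(w)\sqrt{2U(w)}\ge(2\chi/3)^{3/2}.
\]
The function $w_A=\Ai/\Ai(0)$ arises from an allocation, and the integral in \eqref{sos} vanishes for it. For $w_A$ the minimum is thus attained at $b=1$, which gives $T(w_A)=2\chi/3$ and $U(w_A)=\chi/3$. Equality therefore holds, and \eqref{TU} gives the value of $B_2$. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:straight}}

Take a partition $t_0<\cdots<t_n$ of $I$. Let $m_i=m(t_i)$, $V_i=V(t_i)$ and $\ell_i=\sum_{j=1}^i|m_j-m_{j-1}|$. Let $H$ be the greatest convex function on $[0,\ell_n]$ with $H(\ell_i)\le\ell_i^2+V_i$ for all $i$, and put $\hat V_i=H(\ell_i)-\ell_i^2\le V_i$. Define
\[
F_i(s)=\bigl(1-|s-m_i|^2-\hat V_i\bigr)_+,\qquad \tilde F_i(s)=\bigl(1-|s-\ell_ie_1|^2-\hat V_i\bigr)_+ .
\]
The pair $(F_{i-1},F_i)$ is carried to $(\tilde F_{i-1},\tilde F_i)$ by an isometry of $\R^k$. Hence
\begin{align}
\int\max_i\bigl(1-|s-m_i|^2-V_i\bigr)_+ds&\le\int\Bigl[F_0+\sum_{i=1}^n(F_i-F_{i-1})_+\Bigr]ds\nonumber\\
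&=\int\Bigl[\tilde F_0+\sum_{i=1}^n(\tilde F_i-\tilde F_{i-1})_+\Bigr]ds .\label{tv}
\end{align}

For fixed $s$, with first coordinate $s_1$, we have
\[
|s-\ell_ie_1|^2+\hat V_i=|s|^2-2s_1\ell_i+H(\ell_i),
\]
which is a convex function evaluated at the non-decreasing points $\ell_i$. The sequence $\tilde F_i(s)$ is therefore first non-decreasing and then non-increasing. So the last integrand in \eqref{tv} equals $\max_i\tilde F_i(s)$.

Any affine function lying below the points $(\ell_i,\ell_i^2+V_i)$ also lies below $H$. Thus
\[
\min_i\,[H(\ell_i)-2s_1\ell_i]=\min_i\,[\ell_i^2+V_i-2s_1\ell_i],
\]
that is, $\max_i\tilde F_i(s)=\max_i(1-|s-\ell_ie_1|^2-V_i)_+$.

Now let the mesh of the partition tend to zero. Then $\ell_i-(\ell(t_i)-\ell(t_0))\to0$ uniformly in $i$. The integrands on both sides converge pointwise, are bounded by $1$, and vanish outside a fixed ball. The lemma follows, since a shift of $\ell$ does not affect the integral. \hfill$\blacksquare$

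\subsection{Proof of Lemma~\ref{lem:heat}}

Append to $g(y)$ an extra coordinate $\epsilon y$, with $\epsilon>0$. This replaces $V$ by $V+\epsilon^2$ and $|m'|$ by $(|m'|^2+\epsilon^2)^{1/2}$. By Fatou's lemma as $\epsilon\to0$, it suffices to prove the bound for the extended decoder.

\emph{The flow.} For $0\le\theta\le1$, define $m_\theta$, $V_\theta$ and $\ell_\theta$ like $m$, $V$ and $\ell$, but with noise $\sqrt\theta\,W$. Then $V_0=0$, and $|m_\theta'|$ lies between $\epsilon$ and a constant. We write a dot for $\partial_\theta$ and a prime for $\partial_t$, and drop the subscript. The heat equation gives
\[
\dot m=\tfrac12m'',\qquad \dot V=\tfrac12V''+|m'|^2=\tfrac12V''+\ell'^2 .
\]
The arc length does not solve the heat equation. Its defect $q=\frac12\ell''-\dot\ell$ satisfies
\begin{equation}\label{kato}
q'=\tfrac12\,\partial_t^2|m'|-\partial_\theta|m'|=\frac{|m'|^2|m''|^2-(m'\cdot m'')^2}{2|m'|^3}\ \ge0 .
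\end{equation}
Hence both $\ell$ and $q$ are non-decreasing in $t$.

Let $\eta=L^{-1/2}$ and $b_\theta(t)=\eta\,\E\,\dist(t+\sqrt{1+\theta}\,W,I)$. Then $\dot b=\frac12b''$, and $b_1\le2\eta$ on $I$. By Jensen's inequality, $b_\theta(t)\ge\eta\,\dist(t,I)$. Put
\[
\varphi(\theta,u,t)=-\tfrac12(u-\ell)^2-\tfrac12V-b .
\]
Direct differentiation gives
\begin{equation}\label{pde}
\dot\varphi=\tfrac12\varphi''-(u-\ell)\,q .
\end{equation}
For $0\le\theta<1$ and $\alpha=1-\theta$, define
\[
\Phi(\theta,u)=\alpha\log\int e^{\varphi/\alpha}dt,\qquad \Psi(\theta)=\int e^{\Phi}\,du .
\]
Let $\rho$ be the probability density in $t$ proportional to $e^{\varphi/\alpha}$, and write $\langle\cdot\rangle$ and $\Cov$ for mean and covariance under $\rho$.

For suitable constants $K,c>0$, we have $\varphi\le K-c(|u|+|t|)$ everywhere, and $\varphi\ge-K(1+u^2)$ for $t\in[0,1]$. Therefore $e^\Phi$ decays exponentially in $|u|$, and the moments of $\rho$ grow at most polynomially in $|u|$, uniformly for $\theta$ bounded away from $1$. The derivatives of $\varphi$ and $q$ also grow at most polynomially. This justifies the differentiations and integrations by parts below.

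\emph{The heat term.} Let $h(\rho)$ and $J(\rho)$ be the differential entropy and the Fisher information of $\rho$. Differentiating $\Phi$ gives $\dot\Phi=-h(\rho)+\langle\dot\varphi\rangle$, and integration by parts gives $\langle\varphi''\rangle=-\alpha J(\rho)$. By \eqref{pde},
\[
\dot\Phi=-h(\rho)-\tfrac\alpha2J(\rho)-\langle(u-\ell)q\rangle .
\]
Stam's inequality \cite{Stam} states that $h(\rho)\ge\frac12\log(2\pi e/J(\rho))$. Minimizing over the value of $J$, we get $h(\rho)+\frac\alpha2J(\rho)\ge\frac12\log(2\pi\alpha)+1$. Thus
\begin{equation}\label{Phidot}
\dot\Phi\le-\tfrac12\log(2\pi\alpha)-1-\langle(u-\ell)q\rangle .
\end{equation}

\emph{The curvature term.} We have $\partial_u\Phi=-\langle u-\ell\rangle$ and $\partial_u\langle q\rangle=\Cov(\ell,q)/\alpha$. Also, $\langle(u-\ell)q\rangle=\langle u-\ell\rangle\langle q\rangle-\Cov(\ell,q)$. Integrating by parts in $u$,
\[
\int e^\Phi\langle(u-\ell)q\rangle\,du=\Bigl(\frac1\alpha-1\Bigr)\int e^\Phi\,\Cov(\ell,q)\,du\ \ge0 .
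\]
The inequality holds because two non-decreasing functions of $t$ have a non-negative covariance, and \eqref{kato} applies. Together with \eqref{Phidot}, this gives
\[
\frac{d}{d\theta}\log\Psi\le-\tfrac12\log\bigl(2\pi(1-\theta)\bigr)-1 .
\]

\emph{The endpoints.} The integral of the right side over $[0,1]$ is $-\frac12\log(2\pi)-\frac12$. At $\theta=0$,
\[
\Psi(0)=\sqrt{2\pi}\int e^{-b_0}dt\le\sqrt{2\pi}\,(L+2/\eta).
\]
Hence $\limsup_{\theta\to1}\Psi(\theta)\le e^{-1/2}(L+2/\eta)$. Since $\varphi$ is jointly continuous up to $\theta=1$, we have $\liminf_{\theta\to1}\Phi(\theta,u)\ge\varphi(1,u,t)$ for every $u$ and $t$. By Fatou's lemma and the bound $b_1\le2\eta$ on $I$, the integral in the lemma is at most
\[
e^{2\eta}e^{-1/2}(L+2/\eta)=e^{-1/2}L\,e^{2/\sqrt L}\bigl(1+2/\sqrt L\bigr)\le e^{-1/2}L\,e^{4/\sqrt L}.
\]
\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:local}}

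Let $c$ be the cost \eqref{cost} of the rescaled decoder $\tilde g(y)=g(\sigma y)$, so that $d(s)=c(s,f(s)/\sigma)$. Fix $\mu>0$, $L>0$ and a small $\eta>0$. Choose finitely many pairwise disjoint closed cubes $C_i$ such that
\[
\int_{\R^k\setminus\bigcup_iC_i}p^\kappa\le\eta,\qquad p_i:=\min_{C_i}p\ge(1-\eta)\max_{C_i}p .
\]
Put $\mu_i=\mu\,p_i^{-2/(k+2)}\sigma^{2/k}$. Cover $J/\sigma$ by at most $\lambda/(\sigma L)+2$ closed intervals of length $L$. We say that such an interval $I$ \emph{serves} $C_i$ if $c(s,t)<\mu_i$ for some $s\in C_i$ and $t\in I$.

For small $\sigma$, no interval serves two cubes. Indeed, suppose that $c(s,t)<\mu_i$ and $c(s',t')<\mu_j$, with $|t-t'|\le L$. Integrate the inequality
\[
|s-s'|^2\le2|s-\tilde g(y)|^2+2|s'-\tilde g(y)|^2
\]
against the minimum of the $\mathcal N(t,1)$ and $\mathcal N(t',1)$ densities. This gives
\[
\Pr\{|W|>L/2\}\,|s-s'|^2\le2(\mu_i+\mu_j).
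\]
The right side tends to zero, while distinct cubes are a fixed positive distance apart.

For $s\in E\cap C_i$ we have
\[
d(s)\ge\mu_i-\sum_{I\text{ serves }C_i}\Bigl(\mu_i-\inf_{t\in I}c(s,t)\Bigr)_+ .
\]
Multiply by $p_i$, integrate over $E\cap C_i$, and apply Theorem~\ref{thm:cover} to each term of the sum. Note that
\[
p_i\mu_i=\mu\,p_i^\kappa\,\sigma^{2/k},\qquad p_i\mu_i^{(k+2)/2}=\mu^{(k+2)/2}\sigma^{1+2/k},
\]
and that the second quantity does not depend on $i$. Summing over $i$, with each interval counted at most once, we obtain
\[
\sigma^{-2/k}\int_Ep\,d\ \ge\ \mu\sum_ip_i^\kappa\,\vol(E\cap C_i)-\beta_k\mu^{(k+2)/2}e^{4/\sqrt L}(\lambda+2\sigma L).
\]
The sum on the right is at least $(1-\eta)(M-\eta)$. Let $\sigma\to0$, and then $\eta\to0$ and $L\to\infty$. The lower limit of the left side is thus at least $\mu M-\beta_k\lambda\mu^{(k+2)/2}$, for every $\mu>0$. The maximum of this expression over $\mu$ is
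\[
\frac{k}{k+2}\Bigl(\frac{2}{(k+2)\beta_k}\Bigr)^{2/k}M^{1+2/k}\lambda^{-2/k}=k\,\gamma_k^*\,M^{1+2/k}\lambda^{-2/k},
\]
where the equality follows from \eqref{gam} and the definition of $\beta_k$. \hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor:airy}}

By the power constraint, the laws of $|f(\bQ)|$ are tight. Let $X$ be any subsequential limit in distribution, so that $\E X^2\le1$. Along that subsequence, run the proof of Proposition~\ref{prop:one} with a given $\eta$. Let $w_\eta$ be the function associated with the resulting allocation, as in \eqref{TU}. Then $w_\eta(x_j)^2=(1-\eta)^j$, so \eqref{tail} implies
\begin{equation}\label{dom}
\Pr\{X\ge x\}\ge(1-\eta)\,w_\eta(x)^2\qquad\text{for all }x\ge0 .
\end{equation}

Put $b=\sqrt{2\chi/3}$. Since $d^*=\gamma_2^*B_2$, the bounds \eqref{sum} and \eqref{xi} read $T(w_\eta)\le b^3$ and $2U(w_\eta)\le1/(1-\eta)$. For $\tilde w(x)=w_\eta(x/b)$, they become $T(\tilde w)\le2\chi/3$ and $U(\tilde w)\le\chi/(3(1-\eta))$. By \eqref{sos}, $\int(\tilde w'-\psi\tilde w)^2dx\to0$ as $\eta\to0$.

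Now $(\tilde w/w_A)'=(\tilde w'-\psi\tilde w)/w_A$ and $\tilde w(0)=w_A(0)$, so $\tilde w\to w_A$ pointwise. Then \eqref{dom} gives $\Pr\{X\ge x\}\ge w_A(bx)^2$. Since $\int_0^\infty2x\,w_A(bx)^2dx=1\ge\E X^2$, equality must hold for almost every $x$. The limit law is therefore unique and continuous, which proves the corollary. \hfill$\blacksquare$

\end{document}
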